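\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\xne}{x_{\mathtt{NE}}}
\newcommand{\xopt}{x^0_{\mathtt{OPT}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Controlling Failure-Prone Resources via Taxes:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the game of Hota and Sundaram in which prospect-theoretic players share a failure-prone resource and pay a tax on their use of it. Their main theorems describe when equilibrium utilization is monotone and continuous in the tax rate, and which utilizations a tax can achieve. We give one short, self-contained proof that treats network effects and congestion effects together. It rests on the log-concavity of the effective rate of return and on the fact that a limit of equilibria is an equilibrium. The proof also locates every jump of the utilization. We further show by example that two of the original claims on achievable utilization under network effects are false for heterogeneous players, and we prove corrected versions. All other claims of the two theorems are proved as originally stated.
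\end{abstract}

\section{Introduction}

Fisheries, communication channels and online platforms are more likely to break down when they are heavily used, and their users rarely judge this risk by expected value alone. The Fragile Common Pool Resource (CPR) game of \citet{hgs} captures both features by giving the users the value function of prospect theory \citep{kt}. \citet{hs} added a tax to this game and asked how far it can steer the total investment at a pure Nash equilibrium (PNE), called the \emph{utilization}. Their answer consists of two theorems, one for resources whose rate of return increases with use (\emph{network effects}) and one for resources whose rate of return decreases (\emph{congestion effects}).

In this paper, we give a simpler proof of both theorems. The original proof uses ten lemmas and imports the analysis of best responses from \citet{hgs}. For each class of resources, it constructs truncated auxiliary functions, proves that they are jointly continuous, and applies Berge's maximum theorem to a squared residual. Our proof needs none of these constructions. Apart from elementary calculus, it uses only Brouwer's fixed point theorem, and only for the existence of a PNE.

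\subsection{Contributions}

The argument has three ingredients.
\begin{enumerate}
\item After adding a constant, a player's effective rate of return is a product of two concave functions. It is therefore log-concave where it is positive, for both classes of resources.
\item If one profile has a larger total than another, some player invests more in it. Her first order conditions show that the utilization is unique and is at least the social optimum. Together with one derivative in the tax rate, they also give monotonicity.
\item A limit of equilibria is an equilibrium. Hence the utilization is continuous wherever the PNE is unique. The same observation gives the size of each jump.
\end{enumerate}

Two claims cannot be proved as they were stated. The descending half of part~4 of Theorem~1 in \citet{hs}, and part~5 of that theorem, are \emph{false} in general (Example~\ref{ex}). They hold once an endpoint in their statement is replaced by the actual left limit of the utilization, which we compute. For identical players the two endpoints agree. We prove the rest of their Theorem~1, and all of their Theorem~2, with no loss of generality.

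\subsection{Related work}

The model, the statements and the threshold $q_i$ below are due to \citet{hs}, whose numbering we quote from the arXiv text. Our Lemma~\ref{lem:tax} condenses the computations in their Lemmas~5 and~9. The use of Brouwer's theorem and of the monotone quantity $\alpha_i f_i/(-\partial_x f_i)$ goes back to \citet{hgs}. \citet{pelekis} extend that analysis to several resources with decreasing, concave effective rates of return. We know of no later proof or correction of the taxation theorems.

Our general tools are classical. Log-concave demand is a standard route to uniqueness in Cournot oligopoly \citep{amir,vmq}, and the device of examining a player whose action rises with the total is familiar from that literature. \citet{ch} and \citet{aj} study uniqueness and comparative statics in general aggregative games. The closed graph of the Nash correspondence is a textbook fact \citep{ft}. What we add is the reduction of the taxation theorems to these tools, the formula for the jumps, and the correction.

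\section{Fragile Common Pool Resource Game}

Each player $i\in\{1,\dots,n\}$ invests $x_i\in[0,1]$ in the CPR and pays the tax $tx_i$, where $t\ge0$. We write $x_T=\sum_i x_i$ for the total of a profile $\bx$. The CPR fails with probability $p(x_T)$, and otherwise has the net rate of return $r(x_T)$. Player $i$ has a sensitivity parameter $\alpha_i\in(0,1]$ and a loss aversion index $k_i>0$. She values a gain $z\ge0$ at $v_i(z)=z^{\alpha_i}$, and a loss $z<0$ at $v_i(z)=-k_i(-z)^{\alpha_i}$. Her expected utility is $U_i(\bx,t)=x_i^{\alpha_i}f_i(x_T,t)$, where
\begin{equation}\label{eq:f}
f_i(x,t):=v_i\big(r(x)-t\big)\,(1-p(x))-k_i(1+t)^{\alpha_i}p(x)
\end{equation}
is her \emph{effective rate of return}. Define her \emph{exit rate} by
\[
\bar t_i:=\sup\Big\{t\ge0 \;\Big|\; \max_{x\in[0,1]}f_i(x,t)>0\Big\},
\]
with $\sup\emptyset:=0$, and let $\bar t:=\max_i\bar t_i$ and $\tau:=\min_i\bar t_i$. The following hypotheses, those of \citet{hs}, are in force throughout.

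\begin{assumption}
\begin{enumerate}
\item The function $p$ is continuous\footnote{Continuity of $p$ at $1$ is implicit in \citet{hs}, who use the continuity of the utilities.} and equals $1$ on $[1,\infty)$. On $[0,1)$ it is convex, strictly increasing and continuously differentiable.
\item The function $r$ is positive, concave, strictly monotone and continuously differentiable on $[0,1]$.
\item We have $\bar t>0$.
\end{enumerate}
\end{assumption}

By \eqref{eq:f}, $f_i$ is jointly continuous and strictly decreasing in $t$, and it is negative when $x\ge1$ or $r(x)<t$. Thus $\max_x f_i(x,t)$ is positive exactly when $t<\bar t_i$. It is negative when $t>\bar t_i$, and zero when $t=\bar t_i>0$. For $t<\bar t_i$, let $z_i^t$ be the maximizer of $f_i(\cdot,t)$, and let
\[
\bar x_i:=\lim_{t\uparrow\bar t_i}z_i^t \qquad(\bar x_i:=0\text{ if }\bar t_i=0).
\]
Appendix~\ref{app:pne} shows that these quantities are well defined.

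\section{Pure Nash Equilibrium under Taxation}

At $t=\bar t_i$, player $i$ may be indifferent between staying out and investing for zero utility. \citet{hs} let her stay out (see the proof of their Lemma~1). We make this convention explicit and call a PNE \emph{regular} if $x_i=0$ for every player with $t\ge\bar t_i$.

\begin{proposition}\label{prop:pne}
For every $t\ge0$ there is exactly one regular PNE, and no PNE has a smaller total. It is the only PNE if $r$ is decreasing or if $t\notin\{\bar t_1,\dots,\bar t_n\}$.
\end{proposition}

The utilization $\xne(t)$ is the total of the regular PNE. In particular, $\xne(t)=0$ for $t\ge\bar t$.

\subsection{Social welfare}

Let $\xopt$ be the total of any profile that maximizes the untaxed social welfare $\Psi(\bx):=\sum_iU_i(\bx,0)$.

\begin{proposition}\label{prop:opt}
We have $\xopt\le\xne(0)$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:pne}.

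\section{Main Results}

The claims about continuity and achievable utilization follow from the next formula, which holds for both classes of resources. It is proved in Appendix~\ref{app:main}, along with the two theorems.

\begin{proposition}\label{prop:jump}
The function $\xne$ is right-continuous on $[0,\infty)$. For every $t>0$,
\begin{equation}\label{eq:jump}
\lim_{s\uparrow t}\xne(s)=\max\Big(\{\xne(t)\}\cup\{\bar x_i\mid\bar t_i=t\}\Big).
\end{equation}
\end{proposition}

\subsection{CPRs with network effects}

Let $j$ be a player with $\bar t_j=\tau>0$. Parts~4 and~5 of Theorem~1 in \citet{hs} assert that taxes achieve every level in $(\bar x_j,\xne(0)]$, and that they achieve $\xopt$ whenever $\xopt>\bar x_j$. The following example refutes both assertions.

\begin{example}\label{ex}
Let $n=3$, $p(x)=x$ on $[0,1]$ and $r(x)=4+7x$. Let $\alpha_i=1$ for all $i$, $k_1=k_2=1/15$ and $k_3=4$. Where $x\le 1$ and $r(x)\ge t$,
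\[
f_1=f_2=4-t+\tfrac{44+14t}{15}\,x-7x^2,\qquad f_3=4-t-(1+3t)x-7x^2 .
\]
Hence $\bar t_3=4$ and $\bar x_3=0$. At $t=53/7$ the first polynomial is $-7(x-\frac57)^2$, so $\bar t_1=\bar t_2=53/7$. Thus $j=3$. For $t<53/7$ we have
\[
f_1(\tfrac57,t)=\tfrac{53-7t}{21}>0,\qquad
f_1(\tfrac57,t)+\tfrac5{14}\,\partial_xf_1(\tfrac57,t)=0,
\]
and $f_3(x,t)\le f_3(\frac57,0)=-\frac27$ for $x\in[\frac57,1]$. The first order condition is sufficient by Lemma~\ref{lem:shape}, so $(\frac5{14},\frac5{14},0)$ is the regular PNE. Therefore
\[
\xne(t)=5/7\ \text{ for }t<53/7,\qquad \xne(t)=0\ \text{ for }t\ge53/7 .
\]
No level in $(\bar x_3,\xne(0))=(0,\frac57)$ is achieved. Since $f_3\le f_1$, the level $\xopt$ maximizes $xf_1(x,0)$. The derivative $4+\frac{88}{15}x-21x^2$ is positive at $0$ and equals $-\frac{53}{21}$ at $\frac57$. So $\bar x_3<\xopt<\frac57$, and $\xopt$ is not achieved either.
\end{example}

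The original argument needs $\xne(t)\to\bar x_j$ as $t\uparrow\tau$. This can fail when player $j$ has already been crowded out by the others. By \eqref{eq:jump}, the true limit is
\[
L:=\max\Big(\{\xne(\tau)\}\cup\{\bar x_i\mid\bar t_i=\tau\}\Big)\ \ge\ \bar x_j .
\]

For $t<\bar t$, let $a_t=0$ if $r(0)\ge t$, and let $a_t=r^{-1}(t)$ otherwise. For $x\in(a_t,1)$, with $r,p$ and their derivatives evaluated at $x$, define
\[
q_i(x,t):=\frac{r'(1-p)^2}{(1+r)p'-\alpha_ir'p(1-p)}\left(\frac{1+t}{r-t}\right)^{1-\alpha_i}.
\]

\begin{theorem}\label{thm:net}
Let $r$ be increasing.
\begin{enumerate}
\item Let $0\le t_2<t_1<\bar t$ and $\xne(t_2)>a_{t_1}$. If $k_i>q_i(\xne(t_2),t_1)>0$ for all $i$, then $\xne(t_1)\le\xne(t_2)$.
\item The function $\xne$ is continuous at every $t\notin\{\bar t_1,\dots,\bar t_n\}$, and in particular on $[0,\tau)$.
\item For every continuous $w$ and every $\delta\in(0,\tau)$, the function $w(\xne(t),t)$ attains its maximum over $[0,\tau-\delta]$.
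\item Let $\tau>0$. Every $x^*\in(L,\xne(0)]$, and every $x^*\in[\xne(0),L)$, equals $\xne(t)$ for some $t<\tau$.
\item If $\tau>0$ and $L<\xopt$, then $\xne(t)=\xopt$ for some $t<\tau$.
\item Every $x^*\in[0,\xne(0)]$ that lies in none of the intervals $(\xne(\bar t_i),\bar x_i]$ equals $\xne(t)$ for some $t\le\bar t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts~1--3 contain the corresponding parts of Theorem~1 in \citet{hs}. Their parts~4 and~5 have $\bar x_j$ in place of $L$. Since $L\ge\bar x_j$, our part~4 contains their claim for the ascending range $[\xne(0),\bar x_j)$. Their two remaining claims follow whenever $L=\bar x_j$. This is so for identical players, and also when $j$ is the only player with exit rate $\tau$ and the utilization jumps at $\tau$. Part~6 is new and applies in all cases. For instance, it shows that both claims become true if $\bar x_j$ is replaced by $\max_i\bar x_i$.
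\end{remark}

\subsection{CPRs with congestion effects}

The next result is Theorem~2 of \citet{hs}, unchanged.

\begin{theorem}\label{thm:con}
Let $r$ be decreasing.
\begin{enumerate}
\item If $0\le t_2<t_1<\bar t$, then $\xne(t_1)\le\xne(t_2)$.
\item The function $\xne$ is continuous on $[0,\bar t]$.
\item For every continuous $w$, the function $w(\xne(t),t)$ attains its maximum over $[0,\bar t]$.
\item Every $x^*\in[0,\xne(0)]$, and in particular $\xopt$, equals $\xne(t)$ for some $t\in[0,\bar t]$. No tax rate achieves a level above $\xne(0)$.
\end{enumerate}
\end{theorem}

\section{Conclusion}

We derived the main results on taxation in Fragile CPR games from log-concavity, a comparison of first order conditions, and a passage to the limit. Utilization can jump only downward, only at an exit rate $\bar t_i$, and only from the level $\bar x_i$. These levels are zero under congestion effects, which explains why no jump occurs there. Under network effects, the level of any player can obstruct a target utilization, so it is not enough to examine the player with the smallest exit rate.

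\appendix
\section*{Appendices}

\section{Equilibrium and Social Optimum}\label{app:pne}

In this appendix $t$ is fixed and often omitted. Where $f_i>0$, let
\[
h_i(x,t):=-\partial_x\log f_i(x,t).
\]
The derivative exists because $f_i>0$ forces $x<1$ and $r(x)>t$.

\begin{lemma}\label{lem:shape}
The function $f_i(\cdot,t)$ is positive strictly between any two points at which it is nonnegative. On the interval where it is positive, it is strictly log-concave, so $h_i(\cdot,t)$ is strictly increasing.
\end{lemma}

\begin{proof}
Outside the interval $I=\{x\in[0,1)\mid r(x)\ge t\}$ we have $f_i<0$. On $I$, with $K=k_i(1+t)^{\alpha_i}$,
\begin{equation}\label{eq:factor}
f_i+K=\big(K+(r-t)^{\alpha_i}\big)\,(1-p).
\end{equation}
Both factors are positive and concave, and the second is strictly decreasing. Hence $\phi=\log(f_i+K)$ is strictly concave on $I$, which gives the first claim. The second follows because $\log f_i=\log(e^\phi-K)$ is a strictly increasing, concave function of $\phi$.
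\end{proof}

By Lemma~\ref{lem:shape}, the maximizer $z_i^t$ is unique for $t<\bar t_i$. If $\bar t_i>0$, then $f_i(\cdot,\bar t_i)$ has maximum $0$, so it has exactly one zero. Every limit point $z$ of $z_i^t$ as $t\uparrow\bar t_i$ satisfies $f_i(z,\bar t_i)\ge0$. Thus $\bar x_i$ exists and \emph{is the unique zero of $f_i(\cdot,\bar t_i)$}. If $r$ is decreasing, then \eqref{eq:factor} is strictly decreasing on $I$. In that case, for $t\ge\bar t_i$ the only possible zero of $f_i(\cdot,t)$ is $x=0$, and so $\bar x_i=0$.

\begin{lemma}\label{lem:br}
If $t<\bar t_i$, player $i$ always has a unique best response, and it either is $0$ or gives her positive utility. If $t\ge\bar t_i$, then $0$ is a best response, and any other best response makes $f_i(x_T,t)=0$.
\end{lemma}

\begin{proof}
Let $t<\bar t_i$, and let $m$ be the total of the other players. If she can obtain positive utility, she maximizes the strictly concave function $\alpha_i\log x_i+\log f_i(m+x_i)$ over an interval, and the maximizer is unique. If she cannot, then $f_i\le0$ on $(m,\infty)$, while $f_i>0$ somewhere in $[0,m]$. Lemma~\ref{lem:shape} then gives $f_i<0$ on $(m,\infty)$, so $0$ is her only best response. For $t\ge\bar t_i$, the claim holds because $f_i\le0$.
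\end{proof}

A player with positive utility at a PNE has $0<x_i\le x_T<1$, so she satisfies the first order condition
\begin{equation}\label{eq:foc}
h_i(x_T,t)=\alpha_i/x_i .
\end{equation}
By Lemma~\ref{lem:br}, this applies to every player who invests at a regular PNE.

\begin{lemma}\label{lem:cmp}
Let $\bx$ be a PNE at the rate $t$, and suppose that $f_i(y,t)>0$ for some $y>x_T$. Then $x_i>0$, $f_i(x_T,t)>0$, and
\[
h_i(y,t)>h_i(x_T,t)=\alpha_i/x_i .
\]
\end{lemma}

\begin{proof}
Since $y<1$, player $i$ can raise the total to $y$ and obtain positive utility. Her utility at $\bx$ is therefore positive. Now apply \eqref{eq:foc} and Lemma~\ref{lem:shape}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pne}]
Fix the players with $t\ge\bar t_i$ at $0$. The best response of every other player is unique. It is also continuous, since the utilities are continuous and $[0,1]$ is compact. By Brouwer's theorem, a continuous map of a cube into itself has a fixed point. Here such a point is a regular PNE.

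Let $\by$ be a regular PNE, and suppose that some PNE $\bx$ has $x_T<y_T$. Choose $i$ with $y_i>x_i$. Then $f_i(y_T)>0$, and \eqref{eq:foc} and Lemma~\ref{lem:cmp} give $\alpha_i/y_i=h_i(y_T)>\alpha_i/x_i$, a contradiction. So every regular PNE has the least total among all PNE. This total determines the profile. Indeed, a player with $f_i(y_T)>0$ can profit from a small investment, so she invests $\alpha_i/h_i(y_T)$, and every other player invests $0$.

Finally, by Lemma~\ref{lem:br}, a PNE that is not regular has $x_T>0$ and $f_i(x_T,t)=0$ for some $i$ with $t\ge\bar t_i$. This forces $t=\bar t_i$, and it is impossible when $r$ is decreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $\bx$ be the regular PNE at $t=0$, let $\by$ maximize $\Psi$, and suppose that $y_T>x_T$. Since $\bar t>0$, we have $\Psi(\by)>0$. So $f_l(y_T)>0$ for some $l$, and $y_T<1$. Every $j$ with $y_j>0$ has $f_j(y_T)>0$, since otherwise transferring her investment to $l$ would increase $\Psi$. Lemma~\ref{lem:cmp} gives $h_j(y_T)>\alpha_j/x_j>0$ for all these players. For a player $i$ with $y_i>x_i$, it follows that
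\[
\frac{\partial\Psi}{\partial y_i}(\by)=U_i(\by)\Big(\frac{\alpha_i}{y_i}-h_i(y_T)\Big)-\sum_{j\ne i,\ y_j>0}U_j(\by)\,h_j(y_T)<0 .
\]
Lowering $y_i$ therefore increases $\Psi$, a contradiction.
\end{proof}

\section{Proofs of the Main Results}\label{app:main}

\subsection{Continuity}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Let $t_m\to t$. By compactness, it suffices to consider sequences along which the regular PNE at $t_m$ converges to a profile $\by$. The equilibrium inequalities pass to the limit, so $\by$ is a PNE at $t$.

If $\by$ is regular, then $y_T=\xne(t)$. Otherwise $y_i>0$ for some $i$ with $\bar t_i\le t$. This player invests at $t_m$ for large $m$, so $t_m<\bar t_i\le t$. Hence $\bar t_i=t>0$, and $y_T=\bar x_i$ by Lemma~\ref{lem:br}. The second case cannot occur when $t_m\ge t$, which proves right-continuity.

Now let $t_m\uparrow t$. We have shown that $y_T$ belongs to the set in \eqref{eq:jump}, and it remains to see that it is the largest element. Proposition~\ref{prop:pne} gives $y_T\ge\xne(t)$. If $\bar t_i=t$, then $\xne(t_m)\ge z_i^{t_m}$, because otherwise $z_i^{t_m}$ would be an interior maximizer at which $h_i>0$ by Lemma~\ref{lem:cmp}. In the limit, $y_T\ge\bar x_i$.
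\end{proof}

\subsection{Monotonicity}

\begin{lemma}\label{lem:tax}
Let $x\in(0,1)$ and $r(x)>t_1$. Suppose that $r$ is decreasing, or that $r$ is increasing and $k_i>q_i(x,t_1)>0$. Then $\partial_th_i(x,t)>0$ at every $t\in[0,t_1]$ with $f_i(x,t)>0$.
\end{lemma}

\begin{proof}
Omit $i$ and $x$, and put $b=r'(1-p)/(1+r)$ and $\sigma=(1+t)/(r-t)$. Then $\partial_t\sigma>0$, and $b$ does not depend on $t$. Dividing $-\partial_xf$ and $f$ by $(r-t)^\alpha$ gives $h=N/D$, where
\[
N=p'(1+k\sigma^\alpha)-\alpha b(1+\sigma),\qquad D=1-p-kp\sigma^\alpha>0 .
\]
By the quotient rule and the identity $p'D+pN=p'-\alpha bp(1+\sigma)$,
\begin{align}
\frac{D^2}{\alpha}\,\partial_\sigma h&=k\sigma^{\alpha-1}(p'D+pN)-bD\label{eq:d1}\\
&=\big[k\sigma^{\alpha-1}(p'-\alpha bp)-b(1-p)\big]+(1-\alpha)kbp\sigma^\alpha.\label{eq:d2}
\end{align}
If $r$ is decreasing, then $b\le0<p'$, so $N>0$ and \eqref{eq:d1} is positive. If $r$ is increasing, then $b\ge0$ and
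\[
q=\frac{b(1-p)\sigma^{1-\alpha}}{p'-\alpha bp}.
\]
The hypothesis thus says that $p'-\alpha bp>0$ and that the bracket in \eqref{eq:d2} is positive at $t_1$. Lowering $t$ does not decrease $\sigma^{\alpha-1}$, so \eqref{eq:d2} is positive for $t\le t_1$.
\end{proof}

\begin{proof}[Proof of part 1 of Theorems~\ref{thm:net} and~\ref{thm:con}]
Let $\bx$ and $\by$ be the regular PNE at $t_2$ and $t_1$, respectively. Suppose that $y_T>x_T$, and choose $i$ with $y_i>x_i$. Then $f_i(y_T,t)\ge f_i(y_T,t_1)>0$ for $t\le t_1$. By Lemma~\ref{lem:cmp}, $f_i(x_T,t_2)>0$ and $h_i(x_T,t_2)=\alpha_i/x_i>0$. Lemma~\ref{lem:tax} applies at $x_T$. Indeed, $r(x_T)>t_1$ follows from $x_T>a_{t_1}$ under network effects, and from $r(x_T)>r(y_T)>t_1$ under congestion effects.

Let $t$ increase from $t_2$ to $t_1$. As long as $f_i(x_T,t)$ stays positive, so does $h_i(x_T,t)$, by Lemma~\ref{lem:tax}. Then $f_i(\cdot,t)$ decreases on $[x_T,y_T]$ by Lemma~\ref{lem:shape}, and so $f_i(x_T,t)\ge f_i(y_T,t_1)>0$. By continuity, $f_i(x_T,t)$ never reaches $0$ on $[t_2,t_1]$. Lemmas~\ref{lem:shape} and~\ref{lem:tax} now give
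\[
\frac{\alpha_i}{y_i}=h_i(y_T,t_1)>h_i(x_T,t_1)>h_i(x_T,t_2)=\frac{\alpha_i}{x_i},
\]
which contradicts $y_i>x_i$.
\end{proof}

\subsection{Achievable utilization}

\begin{proof}[Proof of Theorem~\ref{thm:net}, parts 2--6]
Part~2 is contained in Proposition~\ref{prop:jump}, and part~3 follows by compactness. Since $\xne$ is continuous on $[0,\tau)$ and tends to $L$ as $t\uparrow\tau$, the intermediate value theorem gives part~4. Part~5 follows from part~4 and Proposition~\ref{prop:opt}.

For part~6, let $t^*=\inf\{t\ge0\mid\xne(t)\le x^*\}\le\bar t$. Right-continuity gives $\xne(t^*)\le x^*$. If this inequality were strict, then $t^*>0$, and the left limit of $\xne$ at $t^*$ would be at least $x^*$. By \eqref{eq:jump}, some $i$ would satisfy $\xne(\bar t_i)<x^*\le\bar x_i$, which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}, parts 2--4]
Here every $\bar x_i$ is $0$, so Proposition~\ref{prop:jump} gives part~2, and part~3 follows by compactness. By parts~1 and~2, $\xne$ descends continuously from $\xne(0)$ to $\xne(\bar t)=0$, and it vanishes afterwards. Its range is therefore $[0,\xne(0)]$, which contains $\xopt$ by Proposition~\ref{prop:opt}.
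\end{proof}

\end{document}
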